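\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\begin{large}
\textbf{Resonant, Degenerate and Asymmetric Bifurcation of\\
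Heavy Periodic Hydroelastic Travelling Waves}
\end{large}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study periodic waves travelling on a deep irrotational flow beneath a heavy hyperelastic membrane. Baldi and Toland found a sheet of two-mode waves at a double eigenvalue under three hypotheses: the waves are symmetric, neither wave number divides the other, and the two eigenvalue curves cross transversally. Here all three are dropped.

The symmetric waves near an arbitrary double eigenvalue are described by one of four normal forms. Secondary bifurcation persists at every transversal resonance. At a tangency it can fail completely, so transversality cannot be removed from the existence theorem.

It is then shown that there are waves with no axis of symmetry. For every stored energy function they exist, with arbitrarily small amplitude, for suitable values of gravity and membrane density. If the stretching energy has a non-zero cubic term, they exist for any prescribed gravity and any prescribed, sufficiently small density, with only the two speeds and the wavelength being adjusted. When the wavelength is prescribed too, a sheet of asymmetric waves bifurcates for a dense set of stored energies, but not for a generic one.
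\end{abstract}

\begin{small}
\emph{Keywords:} hydroelastic waves, asymmetric waves, Wilton ripples, secondary bifurcation, resonance, Lyapunov-Schmidt reduction.

\emph{Mathematics Subject Classification:} 35R35, 74F10, 76B15, 37G40.
\end{small}

\section{Introduction}

Small periodic waves on a deep fluid beneath a heavy elastic membrane were studied by Baldi and Toland \cite{BT}, using the variational formulation of \cite{T}. Their main result \cite[Theorem 8.1]{BT} concerns parameters at which the linearized problem has two wave numbers $k<l$. It gives a smooth sheet of waves containing both modes, which meets two sheets of single-mode waves along curves of secondary bifurcation points. It assumes that the waves are symmetric about a vertical line, that $l/k\notin\Z$, and that the eigenvalue curves of the two modes are not tangent. The purpose of this paper is to find out what happens without these assumptions.

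The resonant case $l/k\in\Z$ has been treated for related problems. For capillary-gravity waves see \cite{JT,OS}, and for general mode interactions with $O(2)$ symmetry see \cite{D}. Ehrnstr\"om, Escher and Wahl\'en \cite{EEW} (rotational flows) and Akers, Ambrose and Sulon \cite{AAS} (an interfacial hydroelastic model) obtain resonant waves when the amplitudes $t_1,t_2$ of the modes $k,l$ lie in a sector $|t_1|\le C|t_2|$. Zhang and Zhou \cite{ZZ} prove secondary bifurcation at $l=2k$ for a massless membrane over a flow with constant vorticity, provided a quadratic coefficient is non-zero.

Much less is known about periodic waves that are not symmetric. Zufiria \cite{Zu} found them in a weakly nonlinear model, and M{\ae}hlen and Svensson Seth \cite{MS} proved that they exist for the capillary-gravity Whitham equation. Svensson Seth \cite{Se} showed, for a class of variational equations, that their bifurcation from the trivial solution is governed by the vanishing of a single resonant coefficient; his results on deep-water capillary-gravity waves, like those of \cite{OS}, are negative. For the Euler equations, Wang, Yan and Zhou \cite{WYZ} recently constructed asymmetric periodic waves carrying concentrated vortices. They also report computer-assisted work in progress by Buffoni, Dahne, Ehrnstr\"om and Svensson Seth on capillary-gravity waves. We know of no earlier existence proof for asymmetric periodic hydroelastic waves. The ones found here are exact and irrotational, and the proofs use no numerical computation.

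\subsection*{Physical Problem}

The model is that of \cite{BT,T}. An inviscid fluid of infinite depth is in steady two-dimensional irrotational motion under gravity $g>0$. It is covered by a frictionless membrane, whose cross-section is an unshearable Cosserat rod with undeformed density $\rho>0$. One period of the surface is made of a piece of membrane whose undeformed length is the wavelength. With $\nu$ the stretch and $\mu/\nu$ the curvature, the elasticity is subject to the hypotheses of \cite{BT}.

\medskip\noindent
\textbf{H1.} The elastic energy per unit undeformed length is a $C^\infty$ function $E(\nu,\mu)\ge0$ of $\nu>0$ and $\mu\in\R$.

\medskip\noindent
\textbf{H2.} At $(\nu,\mu)=(1,0)$ we have $E=E_1=E_2=E_{12}=0$, $E_{11}>0$ and $E_{22}>0$.

\medskip\noindent
Subscripts on $E$ denote partial derivatives, always evaluated at $(1,0)$. If $c_0$ is the wave speed and $d$ the drift velocity of the membrane, the bifurcation parameters are
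\[
\lm_1=\rho(c_0-d)^2>0,\qquad \lm_2=c_0^2>0,\qquad \lm=(\lm_1,\lm_2).
\]
The wavelength is $2\pi$ unless we say otherwise.

\subsection{Bifurcation Picture}

Let $\lm^*$ be a double eigenvalue, with $k/l=p/q$ in lowest terms.

\textbf{Symmetric waves.} Theorem \ref{thm:sym} lists all symmetric waves near $\lm^*$, with no further hypothesis. At a transversal resonance $l=qk$ the two-mode waves form a surface $t_2s=t_1^q\gamma$, where $s$ is a coordinate in parameter space and $\gamma$ is smooth. Hence secondary bifurcation always occurs there, and two-mode waves exist throughout a region $|t_1|^q\le c|t_2|$. Near the origin this region contains every sector, and in general its exponent is optimal (Corollary \ref{cor:res}). At a tangency, on the other hand, there may be no two-mode waves at all (Theorem \ref{thm:tang}).

\textbf{Asymmetric waves.} These can bifurcate only where a number $\Gamma$, the resonant coefficient, is zero. We prove the following.
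\begin{itemize}
\item For \emph{every} $E$ there are $g$ and $\rho$ near which asymmetric waves of arbitrarily small amplitude exist, with $l=3k$ or $l=5k$ (Theorem \ref{thm:every}).
\item If $E_{111}\ne0$, then for every $g$ and every sufficiently small $\rho$ the \emph{fixed} physical system $(E,g,\rho)$ has asymmetric waves of arbitrarily small amplitude, at suitable wavelengths (Theorem \ref{thm:light}).
\item If $g$, $\rho$ and the wavelength are all fixed, a sheet of asymmetric waves bifurcates for a $C^\infty$-dense set of energies. For a residual set of energies, Theorem \ref{thm:sym} gives all the waves, up to translation, near every double eigenvalue (Theorem \ref{thm:dense}).
\end{itemize}
The reduction and normal forms use standard methods \cite{D,OS}; for the variational form of the reduction see also \cite{BBMM}. The idea of obtaining asymmetric waves from a change of sign of $\Gamma$ is due to \cite{MS,Se}. The main new step, in Section \ref{sec:gamma}, is to prove that $\Gamma$ changes sign whatever the stored energy. The mass of the membrane makes this possible, because it couples stretching to elevation at linear order.

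\begin{remark*}
In Theorem \ref{thm:every} the values of $g$ and $\rho$ depend on the wave. We do not decide whether every fixed triple $(E,g,\rho)$ has asymmetric waves of some wavelength and amplitude.
\qed\end{remark*}

\section{Mathematical formulation}

Let $[u]$ be the mean of a periodic function. Let $H^j_0$ be the Sobolev space of real $2\pi$-periodic functions with zero mean; \emph{no parity is imposed}. Let $\mC$ be the Hilbert transform and $|D|u=\mC u'$, so that $|D|e^{ij\tau}=|j|e^{ij\tau}$. The unknowns are
\[
(w,\xi)\in\mX:=H^3_0\times H^1_0 .
\]
Up to a vertical translation the surface is the curve $\tau\mapsto(-\tau-\mC w,\,w)$, and $1+\xi$ is the derivative of the material coordinate with respect to $\tau$. The stretch and curvature are
\[
\nu=\frac{\Om}{1+\xi},\qquad \sigma=-\frac{|D|\log\Om}{\Om},\qquad\text{where }\ \Om=\sqrt{w'^2+(1+|D|w)^2}.
\]
We take from \cite{T} and \cite[Sections 2, 3]{BT} the fact that small travelling waves correspond to small critical points of
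\begin{multline}\label{J}
\mJ=\Big[\frac{\lm_2}2\,w|D|w-\frac g2\,w^2(1+|D|w)-(1+\xi)E(\nu,\nu\sigma)\\
+\frac{\lm_1}2(1+\xi)\nu^2-g\rho\,w\xi\Big]+\frac g2\big([w|D|w]+\rho\big)^2 .
\end{multline}
This is $J_0/2\pi$ in the notation of \cite{BT}, where evenness is imposed only after the correspondence has been established. From now on a \emph{wave} is a small critical point of $\mJ$ in $\mX$. The functional is invariant under translations and reflections of $\tau$. Formula \eqref{J} holds for any period, and by rescaling $\tau$ the period can be treated as one more smooth parameter.

\begin{lemma}\label{lem:profile}
For small $w$, the surface is symmetric about a vertical line if and only if some translate of $w$ is even.
\end{lemma}

\begin{proof}
If $w$ is even then $\mC w$ is odd and the surface is symmetric. For the converse, $\tau+\mC w+iw$ extends to a conformal map $F$ of the lower half-plane onto the mirror image of the fluid domain, with $F(z)-z$ bounded. If a reflection $r$ in a vertical line preserves this image, then $F^{-1}\circ r\circ F$ is an anticonformal automorphism of the half-plane at bounded distance from $-\bar z$. It therefore equals $2\tau_0-\bar z$ for some real $\tau_0$, and so $w(2\tau_0-\tau)=w(\tau)$.
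\end{proof}

For $\lm_1\ne E_{11}$ put
\[
\ep=\lm_1-E_{11},\qquad a=\frac{g\rho}{\ep},\qquad G=g+\ep a^2,\qquad
P(x)=E_{22}x^4-\lm_1x^2-\lm_2x+G .
\]
Instead of eliminating $\xi$, as in \cite{BT}, we replace it with the unknown $y$ defined by
\[
\zeta=|D|w-\xi,\qquad y=\zeta+aw .
\]
To first order, $\nu-1=\zeta$ and $\sigma=w''$. We also define
\[
N(x,\sigma)=\frac{E(1+x,(1+x)\sigma)-\frac12E_{11}x^2}{1+x}-E(1,\sigma).
\]
By H2, $N$ vanishes to at least third order at the origin, and
\begin{equation}\label{N}
N(0,\sigma)=0,\qquad N(x,0)=\tfrac16E_{111}x^3+O(x^4).
\end{equation}

\begin{lemma}\label{lem:split}
Up to an additive constant,
\begin{gather}
\mJ=\tfrac12\big[-wP(|D|)w+\ep y^2\big]+\mR,\label{split}\\
\mR=\mR_0(w)+g\mR_1(w)+\ep\mR_2(w,\zeta)-[\Om N(\nu-1,\sigma)],\label{R}
\end{gather}
where the following functionals vanish to third order and do not depend on $\lm,g,\rho$:
\begin{gather*}
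\mR_0=\big[E_{11}(\Om-1-\tfrac12w'^2)-\Om E(1,\sigma)+\tfrac12E_{22}w''^2\big],\\
\mR_1=-\tfrac12[w^2|D|w]+\tfrac12[w|D|w]^2,\qquad
\mR_2=-\frac12\Big[\frac{\xi(\zeta^2+w'^2)}{1+\xi}\Big].
\end{gather*}
\end{lemma}

\begin{proof}
Since $(1+\xi)\nu=\Om$, the third and fourth terms in \eqref{J} add up to
\[
\frac\ep2\,\frac{\Om^2}{1+\xi}+E_{11}\Om-\frac{E_{11}}2(1+\xi)-\Om E(1,\sigma)-\Om N(\nu-1,\sigma).
\]
Here $\Om^2/(1+\xi)=1+\xi+2\zeta+(\zeta^2+w'^2)/(1+\xi)$ and $[\xi]=[\zeta]=0$. The non-constant terms of \eqref{J} that contain $\rho$ add up to $g\rho[w\zeta]=\ep a[w\zeta]$. Finally $\zeta^2+2aw\zeta=y^2-a^2w^2$, and $[\Om]=1+\frac12[w'^2]$ up to terms of third order.
\end{proof}

The $L^2$-gradient of $\mJ$ with respect to $(w,y)$ is a smooth map from a neighbourhood of $0$ in $\mX$ into $\mY:=H^{-1}_0\times H^1_0$. Indeed, by \eqref{J} the derivative in a direction $(h,\tilde y)$ has the form
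\[
\big[F_0\tilde y+F_1h+F_2h'+F_3|D|h+F_4|D|(F_5h'+F_6|D|h)\big],
\]
where the $F_i$ lie in the algebra $H^1$ and depend smoothly on $(w,y)$ and on the parameters. The same is true with every Sobolev index raised by the same integer. Hence sufficiently small waves obtained below have any prescribed finite smoothness.

\section{The linearized equation}

By \eqref{split} the linearized operator is $(w,y)\mapsto(-P(|D|)w,\ep y)$, which is Fredholm of index zero from $\mX$ to $\mY$. By Descartes' rule, $P$ has at most two positive roots. We call $\lm$ a \emph{double eigenvalue} if $P(k)=P(l)=0$ for integers $0<k<l$. These equations are equivalent to
\begin{equation}\label{double}
\lm_2=(k+l)\big(E_{22}(k^2+l^2)-\lm_1\big),\qquad G=kl\big(E_{22}(k^2+kl+l^2)-\lm_1\big).
\end{equation}
Since $\lm_2>0$, it follows that $G>E_{22}k^2l^2$. Moreover
\begin{equation}\label{factor}
P(x)=(x-k)(x-l)Q(x),\qquad Q(x)=E_{22}\big(x^2+(k+l)x\big)+\frac G{kl},
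\end{equation}
and $Q$ is positive and strictly increasing for $x\ge0$.

For fixed $g,\rho$ write $P(j)=j(f_j(\lm_1)-\lm_2)$, so that $\lm_2=f_j(\lm_1)$ is the $j$th eigenvalue curve. As $dG/d\lm_1=-a^2$,
\begin{equation}\label{f}
(f_k-f_l)'=(l-k)\Big(1-\frac{a^2}{kl}\Big),\qquad (f_k-f_l)''=\frac{2a^2(l-k)}{\ep kl}\ne0 .
\end{equation}
A double eigenvalue is \emph{transversal} if $a^2\ne kl$, which is the non-degeneracy condition of \cite{BT}. Otherwise it is \emph{tangential}. By \eqref{f}, every tangency is quadratic.

\begin{remark*}
At a tangency $E_{22}k^2l^2<g+g\rho\sqrt{kl}$, so for given $E,g,\rho$ there are only finitely many. As in \cite{BT}, we exclude the line $\lm_1=E_{11}$. No eigenvalue is lost by this, because on that line the Hessian of $\mJ$ in $(w,\zeta)$ has determinant $-(g\rho)^2$ on each Fourier mode.
\qed\end{remark*}

\section{Lyapunov-Schmidt reduction}

Fix a double eigenvalue $\lm^*$ and write $k/l=p/q$ in lowest terms, so that $1\le p<q$. The kernel $V$ consists of the pairs $(v,0)$ with
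\[
v=2\re\big(z_1e^{ik\tau}+z_2e^{il\tau}\big),\qquad z=(z_1,z_2)\in\C^2 .
\]
Translation by $\tau_0$ acts as $z\mapsto(e^{ik\tau_0}z_1,e^{il\tau_0}z_2)$, and reflection acts as $z\mapsto\bar z$. Put
\[
Z=z_1^q\bar z_2^{\,p},\qquad I=(I_1,I_2,I_3)=\big(|z_1|^2,\,|z_2|^2,\,Z+\bar Z\big).
\]
In the next two lemmas $g$, $\rho$ and the period may be allowed to vary together with $\lm$.

\begin{lemma}\label{lem:LS}
There are a smooth map $\bar u(z,\lm)=(v,0)+O(|z|^2)\in\mX$, commuting with translations and reflections, and a smooth function $\Phi(I,\lm)$, such that
\[
\phi(z,\lm):=\mJ(\bar u(z,\lm))=\Phi(I(z),\lm).
\]
The waves near $(0,\lm^*)$ are exactly the $(w,y)=\bar u(z,\lm)$ with $d_z\phi=0$, and $z_1,z_2$ are the $k$th and $l$th Fourier coefficients of $w$. With $\Phi_j=\partial\Phi/\partial I_j$,
\begin{equation}\label{Phi0}
\Phi_1(0,\lm)=-P(k),\qquad \Phi_2(0,\lm)=-P(l).
\end{equation}
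\end{lemma}

\begin{proof}
By the implicit function theorem there is a unique small $\bar u\in(v,0)+V^\perp$ with $\nabla\mJ(\bar u)\in V$. Uniqueness gives equivariance. The linearized operator is diagonal for all values of the parameters, so $\bar u-(v,0)=O(|z|^2)$. Since $\nabla\mJ(\bar u)\in V$, it vanishes if and only if $d_z\phi=0$.

A monomial in $z,\bar z$ is translation invariant if and only if it equals $I_1^iI_2^jZ^n$ or $I_1^iI_2^j\bar Z^n$. Reflection exchanges $Z$ and $\bar Z$, and $Z^n+\bar Z^n$ is a polynomial in $I_3$ and $Z\bar Z=I_1^qI_2^p$. So $I_1,I_2,I_3$ generate the invariant polynomials. Schwarz's theorem \cite{Sch} states that, for an orthogonal action of a compact Lie group on $\R^n$, every smooth invariant function is a smooth function of any finite set of generators of the invariant polynomials. We apply it to $\phi$ times an invariant cut-off function, with the group acting trivially on the parameters, and obtain $\Phi$. Formula \eqref{Phi0} follows from \eqref{split}.
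\end{proof}

The \emph{resonant coefficient} is
\[
\Gamma:=\Phi_3(0,\lm^*).
\]
It is the coefficient of $z_1^q\bar z_2^{\,p}$ in the Taylor series of $\phi(\cdot,\lm^*)$. The next lemma is the form taken here by the criterion of \cite{Se}.

\begin{lemma}\label{lem:crit}
A wave near $(0,\lm^*)$ is symmetric if and only if $Z\in\R$, and it is then a translate of an even wave with $z\in\R^2$. If $Z\notin\R$, then $\bar u(z,\lm)$ is a wave if and only if
\begin{equation}\label{asym}
\Phi_1=\Phi_2=\Phi_3=0\quad\text{at }(I(z),\lm).
\end{equation}
In particular, if $\Gamma\ne0$ then all waves near $(0,\lm^*)$ are symmetric.
\end{lemma}

\begin{proof}
If a translate of $w$ is even, its Fourier coefficients are real, and so is the translation invariant $Z$. Conversely, let $Z\in\R$. We claim that a translation makes $z$ real. This is clear if $z_1z_2=0$. Otherwise translate so that $z_1>0$; then $\arg z_2\in(\pi/p)\Z$. A further translation by $j\pi/k$ keeps $z_1$ real and adds $jq\pi/p$ to $\arg z_2$. As $p,q$ are coprime, some integer $j$ makes $z_2$ real. For real $z$ the pair $\bar u$ is even, by equivariance. The first statement now follows from Lemma \ref{lem:profile}. Where $Z\notin\R$, polar coordinates show that $z\mapsto I$ is a submersion, and this gives \eqref{asym}.
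\end{proof}

We shall need to know how $\phi$ depends on the stored energy.

\begin{lemma}\label{lem:vary}
Let $e$ be a homogeneous polynomial of degree $n\ge3$ in two variables. There are energies $\tilde E$ satisfying H1 and H2, arbitrarily close to $E$ in $C^{n-1}$, with $\tilde E=E-e(\nu-1,\mu)$ near $(1,0)$. They have the same linearized problem as $E$, and
\[
\tilde\phi=\phi+[e(-av,v'')]+O(|z|^{n+1}).
\]
In particular, $e=c(\nu-1)^{p+q}$ adds $c(-a)^{p+q}\binom{p+q}{p}$ to $\Gamma$.
\end{lemma}

\begin{proof}
Cut $e$ off smoothly at distance $r$ from $(1,0)$. The result is $O(r)$ in $C^{n-1}$, and $\tilde E\ge0$ for small $r$ by H2. Now $\tilde\mJ-\mJ=[e(\zeta,w'')]$ up to terms of order $n+1$, so $\bar u$ changes by $O(|z|^{n-1})$. The change lies in $V^\perp$, along which $\mJ$ is stationary at $\bar u$. It therefore alters $\mJ$ by $O(|z|^{2n-2})$, and $2n-2\ge n+1$. Finally, $\zeta=-av$ on $V$.
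\end{proof}

\section{Symmetric waves near a double eigenvalue}

In this section $z=t=(t_1,t_2)$ is real, and an even wave is identified with the point $(t,\lm)\in\R^4$.

\begin{theorem}\label{thm:sym}
Let $\lm^*$ be any double eigenvalue. Near $(0,\lm^*)$ the set of even waves is the union of
\begin{itemize}
\item[(i)] the trivial solutions $t=0$;
\item[(ii)] a sheet $\mS_l$, on which $t_1=0$ and $\lm_2$ is a smooth function of $(t_2,\lm_1)$;
\item[(iii)] if $l/k\notin\Z$, a sheet $\mS_k$, on which $t_2=0$ and $\lm_2$ is a smooth function of $(t_1,\lm_1)$;
\item[(iv)] a subset $\Sigma$ of a smooth hypersurface with coordinates $(t_1,t_2,s)$ centred at $(0,\lm^*)$, given by the following equation.
\end{itemize}
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \text{transversal} & \text{tangential}\\ \hline
l/k\notin\Z & s=0 & s^2=\delta(t)\\
l=qk & t_2s=t_1^q\gamma(t,s) & t_2\big(s^2-\delta(t)\big)=t_1^q\gamma(t,s)
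\end{array}
\]
Here $\delta$ and $\gamma$ are smooth, $\delta(0)=0$ and $|\gamma(0,0)|=|\Gamma|$. Non-trivial waves on $\mS_k$ and $\mS_l$ have minimal periods $2\pi/k$ and $2\pi/l$, and waves with $t_1t_2\ne0$ have minimal period $2\pi/\gcd(k,l)$. If $\Gamma\ne0$, every wave near $(0,\lm^*)$ is a translate of one in this list.
\end{theorem}

The entry $s=0$ is the sheet of \cite[Theorem 8.1]{BT}.

\begin{proof}
By reflection invariance, a real $z$ is a critical point of $\phi$ if and only if it is a critical point of $\Phi(t_1^2,t_2^2,2t_1^qt_2^p,\lm)$. Put
\[
\Psi_1=\Phi_1+qt_1^{q-2}t_2^p\Phi_3,\qquad
\Psi_2=\begin{cases}\Phi_2+pt_1^qt_2^{p-2}\Phi_3&\text{if }p\ge2,\\ \Phi_2&\text{if }p=1.\end{cases}
\]
The equations are $t_1\Psi_1=0$ together with
\begin{equation}\label{second}
t_2\Psi_2=0\quad(p\ge2),\qquad\qquad t_2\Psi_2=-t_1^q\Phi_3\quad(p=1).
\end{equation}
By \eqref{Phi0}, $\Psi_1(0,\lm)=k(\lm_2-f_k(\lm_1))$ and $\Psi_2(0,\lm)=l(\lm_2-f_l(\lm_1))$. So each equation $\Psi_j=0$ determines $\lm_2$ as a smooth function of $(t,\lm_1)$.

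Let $\mS_l=\{t_1=\Psi_2=0\}$. If $p\ge2$, let $\mS_k=\{t_2=\Psi_1=0\}$ and $\Sigma=\{\Psi_1=\Psi_2=0\}$. If $p=1$, let $\Sigma$ be defined by $\Psi_1=0$ and \eqref{second}. Together with $\{t=0\}$, these sets make up the solution set.

On the hypersurface $\Psi_1=0$ the function $\Psi_2$ becomes a smooth function $S(t,\lm_1)$, with $S(0,\cdot)=l(f_k-f_l)$. In the transversal case \eqref{f} allows us to take $s=S$ and $\gamma=-\Phi_3$. In the tangential case, by \eqref{f} again, $\partial_{\lm_1}S=0$ has a unique smooth local solution $\lm_1=\hat\lm(t)$, and
\[
S=S(t,\hat\lm(t))+(\lm_1-\hat\lm(t))^2\,\hat S(t,\lm_1),
\]
where $\hat S$ is smooth and has the sign of $\ep$. We take
\[
s=(\lm_1-\hat\lm(t))\,|\hat S|^{1/2},\qquad \delta=-(\sgn\ep)\,S(t,\hat\lm(t)),\qquad \gamma=-(\sgn\ep)\,\Phi_3 .
\]
By equivariance, $\bar u$ and $v$ have the same periods. The last statement is Lemma \ref{lem:crit}.
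\end{proof}

\begin{corollary}\label{cor:res}
Let $\lm^*$ be transversal, with $l=qk$. There is $c>0$ such that, over the set of small $t$ with $t_2\ne0$ and $|t_1|^q\le c|t_2|$, the set $\Sigma$ is the graph of a smooth function $\lm(t)$. It meets $\mS_l$, at $t_1=0$, in a curve of secondary bifurcation points where the minimal period is multiplied by $q$. If $\Gamma\ne0$, then $s$ can be chosen so that $\Sigma=\{t_2s=t_1^q\}$, and hence $|t_1|^q\le C|t_2|$ on all of $\Sigma$.
\end{corollary}

\begin{proof}
Solve $s=\beta\gamma(t,s)$ for $s$ as a function of small $(t,\beta)$ by the implicit function theorem, and put $\beta=t_1^q/t_2$. When $t_1=0$ we get $s=0$, that is, $\Psi_2=0$. If $\Gamma\ne0$, use $s/\gamma$ as a coordinate in place of $s$.
\end{proof}

Thus non-resonance is not needed for secondary bifurcation. The next result shows that transversality cannot be dispensed with.

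\begin{theorem}\label{thm:tang}
Let $k<l$ with $l/k\notin\Z$, and let $\delta_1,\delta_2\in\R$. There are $E,g,\rho$ with a tangential double eigenvalue $\lm^*$, with wave numbers $k,l$, at which
\[
\Gamma\ne0,\qquad \delta(t)=\delta_1t_1^2+\delta_2t_2^2+O(|t|^3).
\]
If $\delta_1,\delta_2<0$, every non-trivial wave near $(0,\lm^*)$ is a translate of one on $\mS_k$ or $\mS_l$, and there is no secondary bifurcation.
\end{theorem}

\begin{proof}
Start with any $E$. Choose $0<\lm_1^*<\min\{E_{11},E_{22}(k^2+l^2)\}$ and $a=-\sqrt{kl}$. Define $\lm_2^*$ and $G$ by \eqref{double}, and put $g=G-\ep a^2>0$ and $\rho=\ep a/g>0$. This gives a tangential double eigenvalue.

Let $\omega=l/k$, and let $\Phi_{ij}$ denote second derivatives at $(0,\lm^*)$. Since $p+q\ge5$, the terms of $\Psi_1,\Psi_2$ that involve $I_3$ or $\Phi_3$ are $O(|t|^3)$. Hence
\[
S=l(f_k-f_l)+s_1t_1^2+s_2t_2^2+O\big(|t|^3+|t|^2|\lm_1-\lm_1^*|\big),
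\]
where $(s_1,s_2)=(\Phi_{12}-\omega\Phi_{11},\ \Phi_{22}-\omega\Phi_{12})$. It follows that $\hat\lm(t)=\lm_1^*+O(|t|^2)$ and $\delta=s_1t_1^2+s_2t_2^2+O(|t|^3)$, because $\ep<0$. Now
\[
[v^4]=6(I_1^2+4I_1I_2+I_2^2),\qquad [v''^4]=6k^8(I_1^2+4\omega^4I_1I_2+\omega^8I_2^2).
\]
By Lemma \ref{lem:vary}, taking $e=c_1(\nu-1)^4+c_2\mu^4$ adds to $(s_1,s_2)$ the vector
\[
12c_1a^4\,(2-\omega,\ 1-2\omega)+12c_2k^8\,(2\omega^4-\omega,\ \omega^8-2\omega^5).
\]
The determinant of the two vectors in parentheses is
\[
-\omega\,(\omega^8-2\omega^7-2\omega^5+2\omega^3+2\omega-1).
\]
It is non-zero, since $\omega>1$ is rational and the only possible rational roots of the last factor are $\pm1$. So we can arrange that $(s_1,s_2)=(\delta_1,\delta_2)$. A further change of degree $p+q\ge5$ makes $\Gamma\ne0$ without affecting $s_1,s_2$. If $\delta_1,\delta_2<0$, the only small solution of $s^2=\delta(t)$ is the origin.
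\end{proof}

\section{The resonant coefficient}\label{sec:gamma}

In this section $E$ is fixed and $l=qk$ with $q\ge3$. We allow $k$ to be any positive number, working with period $2\pi/k$, and we assume that
\begin{equation}\label{klarge}
E_{22}(1+q^2)k^2>E_{11}.
\end{equation}
We use $(a,\ep)$ as independent parameters, in the convex set
\[
\mD=\{(a,\ep):a<0,\ -E_{11}<\ep<0\}.
\]
Given $(a,\ep)\in\mD$, let $\lm_1=E_{11}+\ep$, define $\lm_2$ and $G$ by \eqref{double}, and put
\begin{equation}\label{data}
\kappa=-\ep a^2,\qquad g=G+\kappa,\qquad \rho=\ep a/g .
\end{equation}
All these numbers are positive, and $\lm$ is a double eigenvalue for this $g$ and $\rho$. The polynomial $P$ does not depend on $a$. By \eqref{factor}, also in the limit $\ep=0$,
\begin{equation}\label{neg}
P(jk)=-k^2(j-1)(q-j)\,Q(jk)<0\qquad(1<j<q).
\end{equation}

Expand $\nabla\mR$, as a function of $(w,y)$, in its Taylor series, and extend each term complex multilinearly. Substitute the formal series
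\begin{equation}\label{series}
(w,y)=\sum_{j\ge1}(w_j,y_j)X^j,\qquad X=z_1e^{ik\tau}.
\end{equation}
By translation invariance the result is a series $\sum_{j\ge2}(R^w_j,R^y_j)X^j$. Its $j$th coefficient involves only the $(w_i,y_i)$ with $i<j$.

\begin{lemma}\label{lem:rec}
Let $(w_1,y_1)=(1,0)$ and
\begin{equation}\label{rec}
w_j=\frac{R^w_j}{P(jk)},\qquad y_j=-\frac{R^y_j}{\ep}\qquad(1<j<q).
\end{equation}
Then $\Gamma=R^w_q$. In particular, $\Gamma$ is a real-analytic function of $(k,a,\ep)$.
\end{lemma}

\begin{proof}
In the Taylor series of $\bar u$ in $z_1,\bar z_1,z_2,\bar z_2$, set the last three variables equal to zero. By equivariance what remains has the form \eqref{series}, and the condition $\nabla\mJ(\bar u)\in V$ gives \eqref{rec}. Now $\Gamma$ is the coefficient of $z_1^q$ in
\[
\partial\phi/\partial\bar z_2=\big[e^{-il\tau}\,\nabla_w\mJ(\bar u)\big],
\]
which is $R^w_q$ because $P(l)=0$. On positive frequencies, the Taylor coefficients of $\nabla\mR$ are polynomials in $k,a,\ep,g$. This gives analyticity.
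\end{proof}

The lemma allows us to pass to limits after rescaling. If $w=\alpha W$ and $y=\beta Y$, then $\alpha^{-2}\mJ$ again has the form \eqref{split}, with the same $P$ and with $\ep$, $\mR$, $\Gamma$ replaced by
\begin{equation}\label{scale}
\hat\ep=\ep\beta^2/\alpha^2,\qquad \hat\mR=\alpha^{-2}\mR,\qquad \hat\Gamma=\alpha^{q-1}\Gamma .
\end{equation}
By \eqref{rec}, $\hat\Gamma$ is a polynomial in $1/\hat\ep$, the numbers $1/P(jk)$, and finitely many Taylor coefficients of $\hat\mR$ of degree at most $q+1$. It converges whenever these do.

Define polynomials in $b=(b_2,\dots,b_{q-1})$ by
\[
r_1=1,\qquad r_j=b_j\sum_{i=1}^{j-1}r_ir_{j-i}\quad(1<j<q),\qquad T_q(b)=\sum_{i=1}^{q-1}r_ir_{q-i}.
\]
By induction, $T_q$ is homogeneous of degree $q-2$, its coefficients are non-negative, and
\begin{equation}\label{T}
T_q(b)=b_2\big(2^{q-2}b_3\cdots b_{q-1}+O(b_2)\big).
\end{equation}
(For $q=3$ the product is empty and $T_3=2b_2$.)

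\begin{lemma}\label{lem:cubic}
Let $k$ be fixed, and let $a\to-\infty$ in $\mD$ with $\ep\to\ep_0$ and $\kappa\to\kappa_0\in(0,\infty]$. Then
\[
a^{-3(q-1)}\,\Gamma\to\Big(\frac{E_{111}-3\ep_0}2\Big)^{q-1}T_q(b),\qquad b_j=\frac1{\kappa_0}+\frac1{P(jk)},
\]
where $P$ is evaluated at $\ep_0$. In particular, if $q$ is odd then $\Gamma<0$ somewhere in $\mD$.
\end{lemma}

\begin{proof}
Take $\alpha=a^{-3}$ and $\beta=a^{-2}$ in \eqref{scale}. Then $\hat\ep=-\kappa$ and $\zeta=a^{-2}U$, where $U=Y-W$. Expand \eqref{R} in powers of $(w,\zeta)$. A term of degree $i$ in $w$ and $j$ in $\zeta$, with $i+j\ge3$, acquires the factor $a^{6-3i-2j}$. This tends to zero unless $(i,j)=(0,3)$. All coefficients are bounded, except for $g=O(a^2)$. But $g$ multiplies only terms with $i\ge3$, so these tend to zero as well.

When $w=0$ we have $\xi=-\zeta$ and
\begin{equation}\label{R2}
\mR_2(0,\zeta)=\tfrac12\big[\zeta^3/(1-\zeta)\big].
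\end{equation}
With \eqref{N}, this shows that $\hat\mR\to-\frac c3[U^3]$ term by term, where $c=\frac12(E_{111}-3\ep_0)$. In the limit $R^W=cU^2=-R^Y$, and \eqref{rec} becomes
\[
U_1=-1,\qquad U_j=-c\,b_j\sum_{i=1}^{j-1}U_iU_{j-i}.
\]
Hence $U_j=-c^{j-1}r_j$ and $\hat\Gamma\to c^{q-1}T_q(b)$.

For the last statement, fix $\ep\in(-E_{11},0)$ with $3\ep\ne E_{111}$ and let $a\to-\infty$. Then $\kappa_0=\infty$ and every $b_j$ is negative by \eqref{neg}. For odd $q$, $T_q(b)<0$ and the exponent $q-1$ is even.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $q=5$ if $N$ vanishes to order exactly four at the origin, and let $q=3$ otherwise. Then $\Gamma>0$ somewhere in $\mD$.
\end{lemma}

\begin{proof}
Let $n\in\{3,4,\dots,\infty\}$ be the order of vanishing of $N$.

\emph{Case 1: $n\in\{3,4\}$, so that $q=2n-3$.} Let $N_n$ be the Taylor term of $N$ of degree $n$, and let $M=\partial_xN_n$. Since $N_n(0,\sigma)=0$ by \eqref{N}, $M$ is not identically zero. Fix $a<0$ and let $\ep\to0^-$; then $g$ stays bounded. We claim that, for $j<q$,
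\begin{equation}\label{orders}
w_j=O(1),\qquad y_j=O(1)\ \text{ if }j<n-1,\qquad y_j=O(1/|\ep|)\ \text{ if }j\ge n-1 .
\end{equation}
Call $y_i$ \emph{large} if $i\ge n-1$. Let $2\le j\le q$ and assume \eqref{orders} for all smaller indices. A monomial in $R^w_j$ or $R^y_j$ contains at most one large factor, because $2(n-1)>q$. By \eqref{R} there are three kinds of contribution.
\begin{itemize}
\item Those of $\mR_0+g\mR_1$ occur only in $R^w_j$ and contain no $y_i$. They are $O(1)$.
\item Those of $\ep\mR_2$ are $O(1)$. If $j\le n-1$ they contain no large factor and are $O(\ep)$.
\item Those of $N$ have at least $n-1$ factors. They vanish if $j<n-1$. They are $O(1)$ if $j<q$, since a large factor requires $j\ge(n-1)+(n-2)=q$.
\end{itemize}
With \eqref{rec}, this proves \eqref{orders} by induction.

The lowest-order part of the gradient of $-[\Om N]$ has the components
\[
aM-(\partial_\sigma N_n)''\quad\text{and}\quad -M,\qquad\text{evaluated at }(y-aw,\,w'').
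\]
The second gives $\ep y_{n-1}\to M(-a,-k^2)$. The only unbounded contribution to $R^w_q$ comes from the first, with one factor $y_{n-1}$ and $n-2$ factors of index $1$. It equals $(aM_x+l^2M_\sigma)\,y_{n-1}$, with the derivatives evaluated at $(-a,-k^2)$. By homogeneity,
\[
\ep\,\Gamma\to-M(a,k^2)\,\big(aM_x(a,k^2)+l^2M_\sigma(a,k^2)\big).
\]
Let $m\,x^i\sigma^{n-1-i}$, $m\ne0$, be the term of $M$ with the highest power of $x$. The limit is a polynomial in $a$ with leading term
\[
-m^2k^{4(n-1-i)}\big(i+q^2(n-1-i)\big)\,a^{2i}.
\]
So it is negative if $|a|$ is large. For such $a$, $\Gamma\to+\infty$ as $\ep\to0^-$.

\emph{Case 2: $n\ge5$ and $q=3$.} Only terms of $\mR$ of degree at most four affect $\Gamma$, so $N$ can be ignored. Fix $\kappa>0$, put $\ep=-\kappa/a^2$ and let $a\to-\infty$; again $g$ stays bounded. Take $\alpha=1/a$ and $\beta=1$ in \eqref{scale}, so that $\hat\ep=-\kappa$ and $\zeta=U=Y-W$. The contributions of $\mR_0$ and $\mR_1$ to $\hat\mR$ are $O(1/|a|)$. By \eqref{R2}, the terms of $\hat\mR$ of degree at most four converge to $-\frac\kappa2[U^3+U^4]$. In the limit $R^W=\frac\kappa2(3U^2+4U^3)=-R^Y$, so
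\[
U_1=-1,\qquad W_2=\frac{3\kappa}{2P(2k)},\qquad Y_2=-\frac32 ,
\]
with $P$ evaluated at $\ep=0$. Therefore
\[
a^{-2}\,\Gamma\to\frac\kappa2\big(6U_1U_2+4U_1^3\big)=\frac\kappa2\Big(5+\frac{9\kappa}{P(2k)}\Big),
\]
and this is positive when $\kappa$ is small.
\end{proof}

\section{Asymmetric waves}

We first record how a change of sign of $\Gamma$ produces waves. The argument follows \cite{MS}.

\begin{lemma}\label{lem:ivt}
Let $\lm$, $g$, $\rho$ and the period depend smoothly on $(\eta,\theta)\in\R^2\times\R$, with $l/k$ fixed. Suppose that along a smooth curve $\eta=\eta_0(\theta)$, with $\theta$ in an interval,
\begin{itemize}
\item[(a)] $P(k)=P(l)=0$ and $\partial(P(k),P(l))/\partial\eta$ is invertible;
\item[(b)] $\Gamma$ is real-analytic and takes both signs.
\end{itemize}
Then there is $\theta^*$ with the following property. For every small $z\in\C^2$ there are parameters $(\eta,\theta)$, tending to $(\eta_0(\theta^*),\theta^*)$ as $z\to0$, for which $\bar u(z)$ is a wave.
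\end{lemma}

\begin{proof}
By (b), $\Gamma$ changes sign at an isolated zero $\theta^*$. Apply Lemma \ref{lem:LS} there. By (a) and \eqref{Phi0}, the equations $\Phi_1=\Phi_2=0$ determine $\eta=\eta(I,\theta)$ locally, with $\eta(0,\theta)=\eta_0(\theta)$. After this substitution, $\Phi_3$ is a continuous function of $(I,\theta)$ which equals $\Gamma(\theta)$ when $I=0$. For any small $h>0$ it has opposite signs at $\theta^*\pm h$ once $I$ is small enough, so it vanishes in between. At the zero nearest to $\theta^*$, \eqref{asym} holds and hence $d_z\phi=0$.
\end{proof}

\begin{theorem}\label{thm:every}
Let $E$ be any stored energy satisfying H1 and H2. There is $q\in\{3,5\}$ such that, for every $k\in\N$ with $E_{22}(1+q^2)k^2>E_{11}$, there exist $g^*,\rho^*>0$ and a double eigenvalue $\lm^*$, with $\lm_1^*<E_{11}$, having the following property. For every small $z\in\C^2$ there are parameters $(g,\rho,\lm)$, tending to $(g^*,\rho^*,\lm^*)$ as $z\to0$, and a wave with
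\begin{equation}\label{wave}
w=2\re\big(z_1e^{ik\tau}+z_2e^{iqk\tau}\big)+O(|z|^2).
\end{equation}
Whenever $z_1^q\bar z_2\notin\R$, its surface has no vertical axis of symmetry.
\end{theorem}

\begin{proof}
Take $q$ from Lemma \ref{lem:pos}. By Lemmas \ref{lem:cubic} and \ref{lem:pos} there is a segment $\theta\mapsto(a,\ep)$ in $\mD$ on which $\Gamma$ takes both signs, and $\Gamma$ is analytic on it by Lemma \ref{lem:rec}. Let $\eta=(g,\lm_2)$ vary freely, with $\lm_1=E_{11}+\ep$ and $\rho=\ep a/g$, and let $\eta_0(\theta)$ be given by \eqref{double} and \eqref{data}. Then $\partial P(j)/\partial\eta=(1,-j)$, so condition (a) holds. Apply Lemmas \ref{lem:ivt} and \ref{lem:crit}.
\end{proof}

\begin{remark*}
For the quadratic energy $\frac12E_{11}(\nu-1)^2+\frac12E_{22}\mu^2$ we have $N=\frac12E_{22}x\sigma^2$, and the theorem holds with $q=3$.
\qed\end{remark*}

In the next theorem the membrane and gravity are fixed, and only the speeds and the wavelength vary.

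\begin{theorem}\label{thm:light}
Suppose that $E_{111}\ne0$. Let $g>0$, and let $q\ge3$ be any integer with $gE_{22}(1+q^2)\ge4E_{11}^2$. There is $\rho_0>0$ such that, for each fixed $\rho\in(0,\rho_0)$, there exist $k^*>0$ and $\lm^*$ having the following property. For every small $z\in\C^2$ there are $(k,\lm)$, tending to $(k^*,\lm^*)$ as $z\to0$, and a wave of period $2\pi/k$ of the form \eqref{wave}. It is asymmetric whenever $z_1^q\bar z_2\notin\R$.
\end{theorem}

\begin{proof}
For $k>0$ and $l=qk$, let $\lm_2^0$, $G_0$ and $P_0$ be given by \eqref{double} and \eqref{factor} with $\lm_1=E_{11}$. Put $\kappa_0=g-G_0$ and
\begin{align*}
h(k):=P_0(2k)+\kappa_0&=g+16E_{22}k^4-4E_{11}k^2-2k\lm_2^0\\
&=g+2(q-1)E_{11}k^2-\big(2(1+q)(1+q^2)-16\big)E_{22}k^4 .
\end{align*}
By the second line, $h$ has exactly one positive zero $k_0$, and it is simple. If \eqref{klarge} fails, then $\lm_2^0\le0$, and the first line and the choice of $q$ give $h(k)>g-4E_{11}k^2\ge0$. So \eqref{klarge} holds at $k_0$, and there $\kappa_0=-P_0(2k_0)>0$ by \eqref{neg}.

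For $k$ near $k_0$ let
\[
b_j=\frac1{\kappa_0}+\frac1{P_0(jk)}=\frac{P_0(jk)+\kappa_0}{\kappa_0\,P_0(jk)}\qquad(1<j<q).
\]
Then $b_2$ changes sign at $k_0$. For $3\le j\le q-1$ we have $(j-1)(q-j)\ge q-2$, and $Q$ is strictly increasing. So \eqref{neg} gives $P_0(jk)<P_0(2k)$, and therefore $b_j>0$ at $k_0$. By \eqref{T}, $T_q(b)$ has opposite signs at the ends of a short interval $[k_-,k_+]$ around $k_0$, on which \eqref{klarge} holds and $\kappa_0>0$.

For the given $g$ and $\rho$, the second equation in \eqref{double} reads
\begin{equation}\label{quad}
kl\,\ep^2+(g-G_0)\,\ep+(g\rho)^2=0 .
\end{equation}
For small $\rho$ it has a root $\ep=-(g\rho)^2/\kappa_0+O(\rho^4)$, analytic in $k\in[k_-,k_+]$. As $\rho\to0$, uniformly in $k$,
\[
\ep\to0^-,\qquad a=g\rho/\ep\to-\infty,\qquad \kappa=-\ep a^2\to\kappa_0 .
\]
So for small $\rho$ we have an analytic curve of transversal double eigenvalues, parametrized by $k$, with $(a,\ep)\in\mD$. Since $E_{111}\ne0$, Lemma \ref{lem:cubic} shows that $\Gamma$ has opposite signs at $k_-$ and $k_+$. Apply Lemma \ref{lem:ivt} with $\eta=\lm$ and $\theta=k$, where (a) is transversality, and then Lemma \ref{lem:crit}.
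\end{proof}

Finally we return to the period $2\pi$, and fix $g,\rho,E_{11},E_{22}>0$. Let $\mE$ be the set of energies satisfying H1 and H2 with these values of $E_{11}$ and $E_{22}$. It is a complete metric space in the topology of $C^\infty$ convergence on compact sets. All its elements have the same countable set of double eigenvalues.

\begin{theorem}\label{thm:dense}
\emph{(i)} For $E$ in a residual subset of $\mE$, we have $\Gamma\ne0$ at every double eigenvalue. Each trivial solution $(0,\lm)$ with $\lm_1\ne E_{11}$ then has a neighbourhood in which all waves are symmetric.

\emph{(ii)} Let $\lm^*$ be a transversal double eigenvalue. Every $E\in\mE$ is a $C^{p+q-1}$-limit of energies in $\mE$, each of which has a smooth two-parameter family of waves with
\[
z=\big(r,\ r\,\varsigma(r,\psi)e^{i\psi}\big),\qquad \lm=\lm^*+O(r^2),\qquad 0\le r<r_0,\quad\psi\in\R/2\pi\Z,
\]
where $\varsigma>0$. These waves are asymmetric when $r>0$ and $\sin p\psi\ne0$.

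\emph{(iii)} The energies which have such a family at some double eigenvalue are dense in $\mE$.
\end{theorem}

\begin{proof}
(i) At each double eigenvalue, $\Gamma$ depends continuously on finitely many derivatives of $E$ at $(1,0)$, so $\{\Gamma\ne0\}$ is open. It is dense by Lemma \ref{lem:vary}, with $e=c(\nu-1)^{p+q}$, a fixed cut-off and $c\to0$. Intersect these countably many sets and use Lemma \ref{lem:crit}. If $P$ has only one positive integer root, every element of the kernel is a translate of an even function. By the equivariant reduction, so is every nearby wave. If $P$ has none, all nearby waves are trivial.

(ii) By transversality, $\Phi_1=\Phi_2=0$ determines $\lm=\lm(I)$ locally. Then \eqref{asym} becomes
\[
K(I):=\Phi_3(I,\lm(I))=\Gamma+K_1I_1+K_2I_2+K_3I_3+O(|I|^2)=0 .
\]
First use Lemma \ref{lem:vary}, in degree $p+q$, to make $\Gamma=0$. Next, for $j=1,2$, we have $K_j=\Phi_{3j}+\partial_\lm\Phi_3\cdot\partial_{I_j}\lm$. The second summand involves only Taylor coefficients of $\phi$ whose degree in $z$ is at most $\max\{4,p+q\}$. This is less than $n:=p+q+2$. Hence a change $e$ of degree $n$ preserves $\Gamma$, and adds to $K_j$ the coefficient of $|z_j|^2Z$ in $[e(-av,v'')]$. For $e=(\nu-1)^n$ and $e=\mu^n$, the changes in $(K_1,K_2)$ are
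\[
(-a)^n\,(C_1,\,C_2)\qquad\text{and}\qquad(-1)^nk^{2q}l^{2p}\,(k^4C_1,\,l^4C_2),
\]
where $C_1,C_2>0$ are multinomial coefficients. These vectors are independent, so we can arrange that $K_1=-1$ and $K_2=1$.

For $z=(r,r\varsigma e^{i\psi})$ we have $I_3=2r^{p+q}\varsigma^p\cos p\psi$, with $p+q\ge3$. So $K/r^2=\varsigma^2-1+O(r)$ is a smooth function of $(r,\varsigma,\psi)$. The implicit function theorem gives a zero $\varsigma(r,\psi)$ with $\varsigma(0,\psi)=1$. By Lemma \ref{lem:crit}, the corresponding wave is asymmetric when $r>0$ and $\sin p\psi\ne0$.

(iii) Take $l=k+1$ with $k$ large, and $G_0=kl\big(E_{22}(k^2+kl+l^2)-E_{11}\big)\sim3E_{22}k^4$. Then \eqref{quad} has a root $\ep\sim(g\rho)^2/G_0$. For this root $\lm_1,\lm_2>0$ and $a\sim G_0/(g\rho)$, so $a^2>kl$. Thus there are transversal double eigenvalues with $p+q=2k+1$ arbitrarily large, and (ii) gives approximation in every $C^j$.
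\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} Akers, B.F., Ambrose, D.M., and Sulon, D.W.,
Periodic travelling interfacial hydroelastic waves with or without mass II: Multiple bifurcations and ripples,
\emph{European J. Appl. Math.} \textbf{30} (2019), 756--790.

\bibitem{BT} Baldi, P., and Toland, J.F.,
Bifurcation and secondary bifurcation of heavy periodic hydroelastic travelling waves,
\emph{Interfaces Free Bound.} \textbf{12} (2010), 1--22. Our numbering follows arXiv:0812.0071.

\bibitem{BBMM} Barbieri, T., Berti, M., Maspero, A., and Mazzucchelli, M.,
Bifurcation of gravity-capillary Stokes waves with constant vorticity, arXiv preprint.

\bibitem{D} Dangelmayr, G.,
Steady-state mode interactions in the presence of $O(2)$-symmetry,
\emph{Dynam. Stability Systems} \textbf{1} (1986), 159--185.

\bibitem{EEW} Ehrnstr\"om, M., Escher, J., and Wahl\'en, E.,
Steady water waves with multiple critical layers,
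\emph{SIAM J. Math. Anal.} \textbf{43} (2011), 1436--1456.

\bibitem{JT} Jones, M.C.W., and Toland, J.F.,
Symmetry and the bifurcation of capillary-gravity waves,
\emph{Arch. Rational Mech. Anal.} \textbf{96} (1986), 29--53.

\bibitem{MS} M{\ae}hlen, O., and Svensson Seth, D.,
Asymmetric travelling wave solutions of the capillary-gravity Whitham equation, arXiv:2312.15343.

\bibitem{OS} Okamoto, H., and Sh\=oji, M.,
\emph{The Mathematical Theory of Permanent Progressive Water-Waves}.
World Scientific, 2001.

\bibitem{Sch} Schwarz, G.W.,
Smooth functions invariant under the action of a compact Lie group,
\emph{Topology} \textbf{14} (1975), 63--68.

\bibitem{Se} Svensson Seth, D.,
On small-amplitude asymmetric water waves, arXiv:2405.01315.

\bibitem{T} Toland, J.F.,
Heavy hydroelastic travelling waves,
\emph{Proc. R. Soc. Lond.} A \textbf{463} (2007), 2371--2397.

\bibitem{WYZ} Wang, Y., Yan, S., and Zhou, M.,
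Asymmetric periodic water waves in finite depth, arXiv:2609.08150.

\bibitem{ZZ} Zhang, Y., and Zhou, K.,
Steady periodic hydroelastic waves and Wilton ripples with constant vorticity, arXiv:2508.03748.

\bibitem{Zu} Zufiria, J.A.,
Symmetry breaking in periodic and solitary gravity-capillary waves on water of finite depth,
\emph{J. Fluid Mech.} \textbf{184} (1987), 183--206.

\end{thebibliography}
\end{document}
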